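\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\J}{\mathsf{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Stable Oscillons as Resonant Craters in a Vibrated Granular Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Tsimring--Aranson model of a vibrated granular layer has oscillons which are linearly stable in the infinite plane against perturbations of every angular symmetry. The result holds for a thick layer, strong expulsion of grains and a small dispersion coefficient. The oscillon is then a nearly empty crater which tunes its own radius to the parametric resonance. Its radius, its profile and both edges of its stability window are obtained explicitly. Below the lower edge the model has no stationary localized states at all. Above the upper edge, if grains diffuse slowly, stability is lost to a dipole mode. The proof uses no computation.
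\end{abstract}
\maketitle

A shaken layer of grains can sustain a solitary peak which alternates with a crater while the surrounding surface stays flat \cite{ums}. These {\it oscillons} have become a standard example of localization in driven dissipative media \cite{rmp,review}. Tsimring and Aranson \cite{ta} traced them to a feedback: oscillations expel grains, and a thinner layer dissipates less. They found oscillons in their model numerically and computed the growth rates of axisymmetric perturbations.

Later studies of this model combined formal expansions with simulations. Winterbottom, Cox and Matthews \cite{wcm} found modulational instabilities of rolls and squares which favor localization. Dawes and Lilley \cite{dl} introduced the limit of strong expulsion, in which weak oscillations change the depth by a finite amount, and built a weakly nonlinear theory of localized states on it. Rigorous planar results concern other equations. Small oscillons are known to exist in the forced Ginzburg--Landau equation \cite{ms}. For the parametrically driven nonlinear Schr\"odinger equation, instabilities with angular number two or higher have been excluded, while the stability boundaries are completed numerically \cite{baz,carreno}. Stable localized states of the Swift--Hohenberg equation have been certified by computer at individual parameter values \cite{cadiot,blanco}. We know of no earlier proof of existence or of stability for the planar oscillons of Ref.~\cite{ta}. In this Letter we prove both on an open set of parameters. We use strong expulsion, as in Ref.~\cite{dl}, but let the layer be thick, so that the oscillon acquires a sharp rim.

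The model \cite{ta} couples the complex amplitude $\psi$ of subharmonic oscillations to the mass per unit area $\rho$:
\begin{align}
\partial_t\psi&=\gamma\psi^*-(1-i\omega)\psi+(1+ib)\nabla^2\psi-|\psi|^2\psi-\rho\psi,\label{m1}\\
\partial_t\rho&=\alpha\nabla\cdot(\rho\nabla|\psi|^2)+\beta\nabla^2\rho.\label{m2}
\end{align}
All parameters are positive. We work in the whole plane, with $\rho\to\mu$ at infinity, and put $\eta=\alpha/\beta$.

The relevant linear problem is that of an {\it empty} plate, $\rho=0$. Suppose $\omega b>1$. A wave with wavenumber $\xi$ is neutral when
\begin{equation}
\gamma^2=(1+\xi^2)^2+(\omega-b\xi^2)^2=\gamma_1^2+(1+b^2)(\xi^2-k^2)^2,\qquad
\gamma_1=\frac{\omega+b}{\sqrt{1+b^2}},\quad k^2=\frac{\omega b-1}{1+b^2}.\label{neutral}
\end{equation}
No stationary localized state exists for $\gamma\le\gamma_1$, whatever the other parameters. Indeed, let $0\ne\psi\in H^1$ be stationary, with $\rho\ge0$. Multiply Eq.~(\ref{m1}) by $(b+i)\psi^*$, integrate, and take the real part. The gradient term drops out, because $(b+i)(1+ib)$ is imaginary, and
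\[
\gamma\sqrt{1+b^2}\int|\psi|^2\ \ge\ \int\big[\omega+b(1+\rho+|\psi|^2)\big]|\psi|^2\ >\ (\omega+b)\int|\psi|^2 .
\]
For $\gamma>\gamma_1$ let $q^2<\tilde q^2$ be the two roots $\xi^2$ of Eq.~(\ref{neutral}). Let $j_{m,n}$ be the $n$th positive zero of the Bessel function $J_m$, and $j_0=j_{0,1}$. Define
\begin{equation}
R_0=\frac{j_0}{q},\qquad
\Gamma(z)^2=\gamma_1^2+(1+b^2)k^4\left(\frac{z^2-j_0^2}{z^2+j_0^2}\right)^2,\qquad
\gamma_2=\Gamma(j_{1,1}),\quad\gamma_3=\Gamma(j_{2,1}),\quad\gamma_4=\Gamma(j_{0,2}).
\end{equation}
Since $q^2+\tilde q^2=2k^2$, the drive $\gamma=\Gamma(z)$ is the one at which $\tilde qR_0=z$. We have $\gamma_1<\gamma_2<\gamma_3<\gamma_4$, and $q^2>0$ throughout this range.

Our result is as follows. {\it There is an absolute constant $b_0\in(0,1/2]$ with the following property. Fix $0<b\le b_0$, $\omega>1/b$, $\beta>0$ and $\gamma_1<\gamma<\gamma_4$, and let $\mu$ and $\eta/\mu$ be sufficiently large.}

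(i) {\it Equations (\ref{m1})--(\ref{m2}) have a stationary, axisymmetric, exponentially localized solution. As $\mu$ and $\eta/\mu$ tend to infinity, $\rho/\mu\to0$ for $r<R_0$ and $\rho/\mu\to1$ for $r>R_0$. The function $\sqrt{\eta/\mu}\,\psi$ tends to zero for $r>R_0$, and}
\begin{equation}
\sqrt{\eta/\mu}\;\psi\to\frac{|s|\,J_0(qr)}{qJ_1(j_0)}\,e^{i\phi}\quad(r<R_0),\qquad
\gamma e^{-2i\phi}=1+q^2-i(\omega-bq^2).\label{profile}
\end{equation}
{\it The constant $s=1+O(b)$ is defined after Eq.~(\ref{rim}).}

(ii) {\it If $\gamma<\gamma_2$, this oscillon is linearly stable. The $L^2$ spectrum of the linearized system meets $\re\lambda\ge0$ only at $\lambda=0$, and the kernel consists of the two translations.}

(iii) {\it If $\gamma>\gamma_2$ and $\beta$ was chosen small enough, there is a positive eigenvalue with angular number $m=1$. If $\gamma>\gamma_3$, there is one with $m=2$ for every $\beta$.}

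The mechanism behind these statements is simple. The thick layer outside the crater acts as a wall, so the crater is a drum whose fundamental wavenumber is $j_0/R$. At $R=R_0$ this wavenumber lies on the long-wave edge of the unstable band $(q,\tilde q)$. If the crater widens, the drum is detuned, the oscillation weakens, and grains flow back. At $\gamma_2$ the next mode of the drum enters the band.

The proof constructs the oscillon, shows that any eigenvalue with $\re\lambda\ge0$ stays bounded as $\mu\to\infty$, and then derives and solves the limiting dispersion relation. We write $\eps=\mu^{-1/2}$. The letters $c,C$ denote positive absolute constants, while $C'$ may depend on $b,\omega,\gamma,\beta$. Once these four parameters are fixed, $\eps$ and $\mu/\eta$ are taken as small as needed.

To construct the oscillon, regard $\psi$ as a vector in $\mathbb R^2$. Let $\J$ be the matrix of multiplication by $i$, and put
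\[
D=1+b\J,\qquad B\psi=\gamma\psi^*-(1-i\omega)\psi,\qquad M=D^{-1}B .
\]
By Eq.~(\ref{neutral}), $M$ has eigenvalues $q^2$ and $\tilde q^2$. The first has the unit eigenvector ${\bf e}=e^{i\phi}$. Set $\psi=\eta^{-1/2}\Phi(r)$ and $\rho=\mu\Pi$ with $\Pi=e^{-|\Phi|^2}$, which solves Eq.~(\ref{m2}). In the stretched coordinate $x=(R-r)/\eps$, which is positive inside the crater, Eq.~(\ref{m1}) becomes
\begin{equation}
\Phi_{xx}=\Pi D^{-1}\Phi+\frac{\eps}{r}\Phi_x-\eps^2\big(M-\eta^{-1}|\Phi|^2D^{-1}\big)\Phi .\label{ode}
\end{equation}
At $\eps=0$ this is the equation of a straight rim,
\begin{equation}
U''=e^{-|U|^2}D^{-1}U,\qquad U(-\infty)=0 .\label{rim}
\end{equation}
Layers of this kind, which fix the slope of a field at a free boundary, are familiar from flame theory \cite{cv}. The unstable manifold of $U=0$ is two-dimensional, so a nonzero solution is unique up to shifts and phase rotations. It obeys $|U|''\ge e^{-|U|^2}|U|/(1+b^2)$. Hence $|U|$ increases and is eventually at least linear, and $U'$ approaches a limit $s\neq0$ at a Gaussian rate. We normalize $U(0)=(1,0)$. The profile depends smoothly on $b\in[0,1/2]$ and decays faster than $e^{0.9x}$ as $x\to-\infty$. At $b=0$ it is real, with $U'^2=1-e^{-U^2}$ and $s=1$.

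Take $R$ near $R_0$ and any phase $\theta$. The contraction argument of the stable manifold theorem gives a solution of Eq.~(\ref{ode}), continuous in $(R,\theta)$, for which $Y=\Phi-e^{i\theta}U$ satisfies
\[
|Y|+|Y_x|\le C'\eps e^{x/2}\qquad(x\le0).
\]
Continue it inward. As long as $|Y|\le|U|/2$, $|Y_x|\le1$ and $r\ge R/2$, we have $|Y_{xx}|\le Ce^{-cx^2}|Y|+C'\eps$. Since $(1+x)e^{-cx^2}$ is integrable, Gronwall's inequality yields
\begin{equation}
|Y_x|\le C'\eps(1+x),\qquad|Y|\le C'\eps(1+x)^2\qquad(0\le x\le l/\eps).\label{gron}
\end{equation}
Here $l>0$ is independent of $\eps$. It is chosen so small that the three provisos hold and $\Phi\cdot\Phi_x>0$.

At $x=\eps^{-1/2}$ the function $\Psi=\eps\Phi$ has $\Psi=o(1)$ and $\Psi_r=-e^{i\theta}s+o(1)$. Farther in, $\mu\Pi$ is exponentially small and the cubic term is $O(\mu/\eta)$. The Cauchy data of $\Psi$ at $r_1=R_0-l/2$ therefore converge, uniformly in $(R,\theta)$, to those of the solution of $\nabla^2\Psi+M\Psi=0$ with $\Psi(R)=0$ and $\Psi_r(R)=-e^{i\theta}s$.

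From the other side, take the regular solution with $\Psi(0)=\zeta$ near $\zeta_0=|s|{\bf e}/(qJ_1(j_0))$. It converges in $C^2[0,r_1]$ to $J_0(\sqrt M r)\zeta$, because this function does not vanish there. In the limit, matching at $r_1$ is equivalent to
\[
J_0(\sqrt MR)\,\zeta=0,\qquad\sqrt M\,J_1(\sqrt MR)\,\zeta=e^{i\theta}s .
\]
These four real equations are solved by $R=R_0$, $\zeta=\zeta_0$, $e^{i\theta}s=|s|{\bf e}$. The root is nondegenerate. Indeed, $j_0<\tilde qR_0<j_{0,2}$, so varying the first equation gives $\delta R=0$ and $\delta\zeta\parallel{\bf e}$. The second then gives $\delta\zeta=0$ and $\delta\theta=0$. By the Brouwer degree, the exact matching conditions have a root tending to this one. This proves (i).

From now on we rotate the $\psi$ plane so that $\theta=0$. This changes only $B$ and its eigenvectors, for which we keep the same letters; in the limit ${\bf e}=s/|s|$. Put
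\[
\V_\eps=\Pi D^{-1}(1-2\Phi\Phi^T).
\]
Let $\V$ be the same matrix built from $U$, and let $\V^0$ be its value at $b=0$. With $x_+=\max(x,0)$, the construction gives
\begin{equation}
|\V_\eps-\V|\le C'\eps e^{-|x|/2},\qquad
|\V_\eps-\V^0|+|\V-\V^0|\le Cb\,e^{-x_+/2},\qquad
\Pi^{1/2}|\Phi|\le Ce^{-|x|/2}.\label{bounds}
\end{equation}
Moreover $\Pi\ge c$ for $x\le0$, and $\Pi$ decreases with $x$ for $x\ge0$. The latter follows from the choice of $l$ near the rim and from the $C^2$ convergence in the core. The function $\Theta=\Phi_x$ is bounded, and for $r<R_0$ it tends to $\Theta_0=|s|{\bf e}\,J_1(qr)/J_1(j_0)$.

We turn to stability. The linearized system is elliptic in space, since its principal part is block triangular, and its coefficients tend to those of the flat layer. The spectrum of the flat layer consists of the diffusive branch $(-\infty,0]$ and of branches with $\re\lambda\le\gamma-1-\mu$. Hence any other spectrum in $\re\lambda\ge0$ consists of eigenvalues.

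Consider a perturbation proportional to $e^{\lambda t+im\vartheta}$, where $\vartheta$ is the polar angle and $m\ge0$. Let $v(r)\in\mathbb C^2$ be the perturbation of $\Phi$. Put $f=\Phi\cdot v$, and write the perturbation of $\rho$ as $2\mu\Pi(p-f)$. Then
\begin{align}
\big(-\nabla_m^2+\mu\V_\eps+\lambda D^{-1}-M_\eps\big)v+2\mu\Pi p\,D^{-1}\Phi&=0,\label{v}\\
\lambda\Pi(p-f)&=\beta\nabla\cdot(\Pi\nabla p).\label{p}
\end{align}
Here $\nabla_m^2=\partial_r^2+r^{-1}\partial_r-m^2/r^2$ and $M_\eps=M+O(\mu/\eta)$. If $\lambda=0$, then $p=0$. Translations correspond to $m=1$, $\lambda=0$, $v=\Theta$.

We first establish some properties of the rim. Let $\ip{V}{X}=\int V\cdot\bar X\,(r/R)\,dx$, with norm $\|\cdot\|$. A subscript $\Pi$ means that the weight $\Pi$ is included. Define
\[
\|V\|_*^2=\|V_x\|^2+\|V\|_{x<0}^2,\qquad Q(V,X)=\ip{V_x}{X_x}+\ip{\V_\eps V}{X}.
\]
Both $r$ and $r\Pi$ decrease with $x\ge0$, so the Cauchy--Schwarz inequality gives
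\begin{equation}
\frac rR|V(x)|^2\le C(1+x)\|V\|_*^2\quad(x\ge0),\qquad
\big\|e^{-|x|/4}\big(g-g|_{x=0}\big)\big\|_\Pi\le C\|g_x\|_\Pi .\label{hardy}
\end{equation}
In particular, $\|\,|\Phi|V\|_\Pi\le C\|e^{-|x|/2}V\|\le C\|V\|_*$.

The form $Q$ is coercive once the rim is held in place. For small $b$ we claim that
\begin{equation}
\re Q(V,V)\ge c\|V\|_*^2,\qquad|\operatorname{Im}Q(V,V)|\le Cb\|V\|_*^2\qquad\text{if }V_1|_{x=0}=0 .\label{coer}
\end{equation}
The same holds for the straight rim, that is, for the form $Q_0$ with potential $\V$ and measure $dx$ on the whole line.

By Eqs.~(\ref{bounds}) and (\ref{hardy}), it suffices to prove coercivity with the potential $\V^0$. This matrix is diagonal, and its two scalar equations have the positive solutions $U'$ and $U$. Jacobi's identity, extended from compactly supported $V$ by density, gives
\[
\int\big(|V'|^2+\V^0V\cdot\bar V\big)dx\ \ge\ \int\big(U'^2|(V_1/U')'|^2+U^2|(V_2/U)'|^2\big)dx .
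\]
If the left side is nonpositive, then $V=(c_1U',c_2U)$. Finiteness of $\|V\|_*$ forces $c_2=0$, and the constraint forces $c_1=0$.

With or without the weight $r/R$, the form equals $\|V\|_*^2+\ip{(\V^0-1_{x<0})V}{V}$. Suppose it had a nonpositive limit along a constrained sequence with $\|V\|_*=1$ and $\eps\to0$. A subsequence converges weakly and locally uniformly, and the second term converges by Eq.~(\ref{hardy}). The limit function has a nonpositive form, so it vanishes. But then the form tends to $1$, a contradiction. This proves Eq.~(\ref{coer}).

Since $\V$ is not symmetric, we also need the adjoint of the mode $U'$. For all $V$ we have $Q_0(U',V)=0$ and
\[
|Q_0(V,U')|=\Big|\int V\cdot(\V^T-\V)U'\,dx\Big|\le Cb\|V\|_* .
\]
The Lax--Milgram lemma gives a real $W$ with $\|W-U'\|_*\le Cb$ such that $Q_0(V,W)=0$ for all constrained $V$. This also holds for $V=U'$, and hence for all $V$. Thus $W''=\V^TW$. The function $W$ decays at $-\infty$ and tends to $s+O(b)$ at $+\infty$.

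The Wronskian of $W$ with the solution $\J U$ of $V''=\V V$ shows that $W(\infty)\parallel s$. We rescale $W$ so that $W(\infty)=s$. Then
\begin{equation}
S=W-U',\qquad|S|+|S'|\le Cb\,e^{-|x|/2},\qquad\int e^{-|U|^2}\,W\cdot D^{-1}U\,dx=\tfrac12|s|^2 .\label{adj}
\end{equation}
The bound comes from integrating $S''=\V^TS+(\V^T-\V)U'$. The identity comes from the Wronskian with $xU'/2$, which solves $V''=\V V+e^{-|U|^2}D^{-1}U$.

Let $\chi(r)$ be a fixed smooth cutoff, equal to $0$ for $r<R/4$ and to $1$ for $r>R/2$. Apply $-\partial_x^2+(\eps/r)\partial_x+\V_\eps$ to $\chi U'$, or the same operator with $\V_\eps^T$ to $\chi W$. The result is $O(\eps e^{-|x|/2})$, plus a term $O(\eps^2)$ supported where $\chi$ varies. By Eq.~(\ref{hardy}),
\begin{equation}
|Q(\chi U',V)|+|Q(V,\chi W)|\le C'\eps^{1/2}\|V\|_*,\qquad|Q(\chi U',\chi W)|\le C'\eps .\label{res}
\end{equation}

We can now exclude fast and short-wave instabilities. Let $\re\lambda\ge0$. By conjugation we may assume $0\le\arg\lambda\le\pi/2$. Put
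\[
\Lambda=\eps^2\lambda,\qquad\kappa^2=|\lambda|+m^2/R^2,\qquad h=\eps\kappa .
\]
With the stretched gradient $\hat\nabla=(\partial_x,\eps m/r)$, Eqs.~(\ref{v})--(\ref{p}) read
\begin{gather}
Q(v,X)+\ip{(\eps^2m^2/r^2+\Lambda D^{-1}-\eps^2M_\eps)v}{X}+2\ip{p}{D^{-1}\Phi\cdot X}_\Pi=0,\label{wv}\\
\ip{f}{g}_\Pi=\ip{p}{g}_\Pi+(\beta/\Lambda)\ip{\hat\nabla p}{\hat\nabla g}_\Pi ,\label{wp}
\end{gather}
for all test functions $X$ and $g$. When $\lambda=0$, all terms containing $p$ are simply omitted. Let $t=\beta/|\Lambda|$ and $N=\|p\|_\Pi^2+t\|\hat\nabla p\|_\Pi^2$. The choice $g=p$ gives
\begin{equation}
\|p\|_\Pi\le\|f\|_\Pi,\qquad|\ip pf_\Pi|\le N,\qquad\re\big(e^{-i\pi/4}\ip pf_\Pi\big)\ge N/\sqrt2 .\label{N}
\end{equation}

First take $X=v$ in Eq.~(\ref{wv}), multiply by $e^{-i\pi/4}$, and take the real part. Since $\V_\eps=1_{x<0}D^{-1}+O(e^{-|x|/2})$ and $b\le1/2$, we obtain
\[
c\,\ip{(|\Lambda|+\eps^2m^2/r^2+1_{x<0})v}{v}\le\ip{(Ce^{-|x|/2}+C'\eps^2)v}{v}.
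\]
For $x<-L$, with $L$ a large absolute constant, the term $1_{x<0}$ dominates the right side. For $x\ge-L$ the coefficient on the left is at least $ch^2/2$. So a nonzero solution must have $h\le C$.

Now let $h\le C$ and $\kappa\ge2/R$. Write $v=a\chi U'+w$ with $w_1|_{x=0}=0$, and put
\[
E=\|w\|_*^2+\|(\eps m/r)v\|^2+|\Lambda|\,\|v\|^2+N .
\]
Clearly $\|v\|^2_{x>0}\le E/h^2$. Averaging $|aU'|^2\le2|v|^2+2|w|^2$ over $0<x<1/h$ and using Eq.~(\ref{hardy}), we find
\begin{equation}
|a|^2\le CE/h,\qquad\text{and hence}\qquad\|v\|^2\le CE/h^2 .\label{trace}
\end{equation}
We test Eq.~(\ref{wv}) with $X=a\chi W+w=v+a\chi S$. By Eqs.~(\ref{adj}), (\ref{res}) and (\ref{trace}),
\begin{gather*}
|Q(v,X)-Q(w,w)|\le C'\kappa^{-1/2}E,\qquad\eps^2|\ip{M_\eps v}{X}|\le C'\kappa^{-2}E,\\
|\ip{(\eps^2m^2/r^2+\Lambda D^{-1})v}{a\chi S}|\le Cbh^2|a|\,\|v\|\le CbE .
\end{gather*}

It remains to estimate the density term. Since $D^{-1}=(1-b\J)/(1+b^2)$,
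\[
D^{-1}\Phi\cdot X=\frac{f-b\,\J\Phi\cdot w}{1+b^2}+ag,\qquad|g|\le Cb|\Phi| .
\]
The part containing $w$ contributes at most $CbE$. For the last part put $g_0=\chi\Phi\cdot U'$, so that $\ip{g_0}{1}_\Pi\to1/2$. Split $g=c_1g_0+g_1$ with $\ip{g_1}{1}_\Pi=0$. Then $|c_1|\le Cb$ and $|g_1|\le Cb|\Phi|$. The quantity $\bar a\ip{p}{g_0}_\Pi=\ip pf_\Pi-\ip{p}{\Phi\cdot w}_\Pi$ is at most $CE$ in modulus. Because $g_1$ has zero mean, Eq.~(\ref{hardy}) gives
\[
|\ip{p}{g_1}_\Pi|\le Cb\min(\|p\|_\Pi,\|p_x\|_\Pi)\le Cb(1+t)^{-1/2}E^{1/2}.
\]
On the other hand, testing Eq.~(\ref{wp}) with a fixed nonnegative bump function of $x$ gives
\[
|a|\le C\big(\|w\|_*+\|p\|_\Pi+t\|\hat\nabla p\|_\Pi\big)\le C(1+t)^{1/2}E^{1/2}.
\]
The factors containing $t$ cancel, and $|a\ip pg_\Pi|\le CbE$ uniformly in $\beta$.

Multiply Eq.~(\ref{wv}) by $e^{-i\pi/4}$ and take the real part. By Eqs.~(\ref{coer}) and (\ref{N}), the principal terms add up to at least $cE$. Therefore
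\[
cE\le\big(Cb+C'\kappa^{-1/2}\big)E .
\]
This fixes $b_0$. For $b\le b_0$, every eigenvalue with $\re\lambda\ge0$ satisfies $|\lambda|+m^2\le C'$.

Next we pass to the limit for bounded eigenvalues. For later use we allow a source $\tau\,\delta(r-R)\,(1,0)^T$ on the right side of Eq.~(\ref{v}). Consider a sequence of solutions with $\eps\to0$, $\mu/\eta\to0$, fixed $m$, and $\lambda\to\lambda_0$ in $\re\lambda\ge0$. We pass to subsequences freely.

This time we subtract the exact translation mode: $v=a\Theta+w$ with $w_1(R)=0$. With $A_1=\lambda a$ and $A_2=(m^2-1)a$,
\begin{equation}
\big(-\nabla_m^2+\mu\V_\eps+\lambda D^{-1}-M_\eps\big)w+2\mu\Pi p\,D^{-1}\Phi+\Big(A_1D^{-1}+\frac{A_2}{r^2}\Big)\Theta=\tau\,\delta(r-R)\binom10 .\label{w}
\end{equation}
Define
\[
\tn w^2=\int_0^\infty\Big(|w'|^2+\frac{m^2}{r^2}|w|^2\Big)r\,dr+\mu\int_R^\infty|w|^2r\,dr,
\]
so that $\|w\|_*^2\le(\eps/R)\tn w^2$. Unless $v$ is a translation, we may normalize $\tn w+|A_1|+|A_2|=1$.

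Put $p=\eps\tilde p$. By Eq.~(\ref{hardy}), the weak form of Eq.~(\ref{p}) is
\begin{equation}
\int\Pi\big(\lambda\tilde p\bar g+\beta\nabla\tilde p\cdot\overline{\nabla g}\big)r\,dr
=\tfrac12RA_1\bar g(R)+o(1)\,(|A_1|+|\lambda|)\Big[|g(R)|+\Big(\int\Pi|g'|^2r\,dr\Big)^{1/2}\Big].\label{pp}
\end{equation}
Let $T^2=\int\Pi(|\lambda||\tilde p|^2+|\nabla\tilde p|^2)\,r\,dr$. The inequality $|\tilde p(R)|^2\le2\int_R^\infty|\tilde p\tilde p'|\,dr$ bounds $|\tilde p(R)|$ by $C'T$ if $m\ge1$, and by $C'|\lambda|^{-1/4}T$ if $m=0$. In the second case $|A_1|\le|\lambda|$. Taking $g=\tilde p$ now shows that $T$ and $\tilde p(R)$ are bounded, and that $\tilde p(R)=O(|\lambda|^{1/2})$ if $m=0$.

Since $\Pi\to1_{r>R_0}$, the limit of Eq.~(\ref{pp}) is $\lambda_0\tilde p=\beta\nabla_m^2\tilde p$ outside the crater, with $-\beta\tilde p'(R_0)=A_1/2$. Thus
\begin{equation}
\tilde p(R)\to\frac{A_1}{2\beta Y_m(\lambda_0)},\qquad
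Y_m(\lambda)=-\nu\frac{K_m'(\nu R_0)}{K_m(\nu R_0)},\quad\nu=\sqrt{\lambda/\beta}.\label{Y}
\end{equation}
Here $K_m$ is the modified Bessel function and $Y_m(0)=m/R_0$. For $m=\lambda_0=0$ the limit of $\tilde p(R)$ is zero. This is the diffusion-controlled motion of an interface, as in Ref.~\cite{mullins}.

Test Eq.~(\ref{w}) with $w$. The source drops out, and the density term is $2R\ip{\tilde p}{D^{-1}\Phi\cdot w}_\Pi=O(\eps^{1/2})$. So Eq.~(\ref{coer}) gives
\[
\tn w^2\le C'\Big(\int|w|^2r\,dr+|A_1|^2+|A_2|^2\Big)+o(1).
\]
The functions $w$ converge strongly in $L^2$, to a limit that vanishes for $r\ge R_0$. By the last inequality the limiting triple $(w,A_1,A_2)$ is nonzero. With $M_\lambda=M-\lambda D^{-1}$, it satisfies
\begin{equation}
(\nabla_m^2+M_{\lambda_0})w=\big(A_1D^{-1}+A_2/r^2\big)\Theta_0\quad(r<R_0),\qquad w(R_0)=0 .\label{lim}
\end{equation}

One more boundary condition comes from testing Eq.~(\ref{w}) with $\chi W$. Move $-\nabla_0^2+\mu\V_\eps$ onto $\chi W$. This produces $-s\nabla_0^2\chi$ and a residual $O(\eps^{-1}e^{-|x|/2})$. The residual contributes $O(\|w\|_*)$, which tends to zero. By Eq.~(\ref{lim}) and an integration by parts, the terms in $w$ and $\Theta$ tend to $R_0\,s\cdot w'(R_0)$. By Eq.~(\ref{adj}), the density term tends to $R_0|s|^2\lim\tilde p(R)$. Hence
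\begin{equation}
{\bf e}\cdot w'(R_0)+\frac{|s|A_1}{2\beta Y_m(\lambda_0)}=\frac{W_1(0)}{|s|}\lim\tau ,\label{bc}
\end{equation}
where $W_1(0)=U_1'(0)+O(b)>0$.

The limiting problem can be solved explicitly. We now write $\lambda$ for $\lambda_0$ and suppose first that $(m,\lambda)\ne(1,0)$. Then $a$ has a finite limit, and $v=a\Theta_0+w$ is a regular solution of $(\nabla_m^2+M_\lambda)v=0$ with $v(R_0)=a|s|{\bf e}$. Put
\[
q_n=j_{m,n}/R_0,\qquad\delta_n=q_n^2-q^2,\qquad d=1+q^2,\qquad\sigma=(1+b^2)(k^2-q^2)>0,\qquad H_n=q_n^2D-B .
\]
In the basis $({\bf e},\J{\bf e})$,
\begin{equation}
\begin{gathered}
H_n=\begin{pmatrix}\delta_n&2(\omega-bq^2)-b\delta_n\\ b\delta_n&2d+\delta_n\end{pmatrix},\qquad
\det(H_n+\lambda)=\lambda^2+2(d+\delta_n)\lambda+c_n,\\
c_n=(1+b^2)\,\delta_n\,(q_n^2-\tilde q^2).
\end{gathered}\label{det}
\end{equation}
The Dirichlet problem in the disc is uniquely solvable when none of these determinants vanishes.

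In that case we use the expansion $zJ_m'(z)/J_m(z)=m-2\sum_nz^2/(j_{m,n}^2-z^2)$ \cite{watson} with matrix argument. It gives
\[
R_0v'(R_0)=\Big[m-2\sum_n\big(q_n^2(H_n+\lambda)^{-1}D-1\big)\Big]v(R_0).
\]
We also have $H_n{\bf e}=\delta_nD{\bf e}$ and $\Theta_0'(R_0)=-|s|{\bf e}/R_0$. The left side of Eq.~(\ref{bc}) therefore equals $a|s|F_m(\lambda)$, where for $m\ge1$
\begin{equation}
R_0F_m=z_m+2\sum_n\frac{q_n^2}{\delta_n}G_n(\lambda)+\frac{R_0\lambda}{2\beta Y_m(\lambda)},\qquad
G_n=\frac{\lambda(\lambda+2d+\delta_n)}{\lambda^2+2(d+\delta_n)\lambda+c_n}.\label{F}
\end{equation}
The constant
\[
z_m=1+m-2\sum_n\frac{j_0^2}{j_{m,n}^2-j_0^2}=1+\frac{j_0J_m'(j_0)}{J_m(j_0)}
\]
is Rayleigh's coefficient for a nearly circular membrane \cite{rayleigh}. We have $z_1=0$. Since $j_{m,n}$ increases with $m$, it follows that $z_m\ge m-1$.

For $m=0$ we have $\delta_1=0$, and the term $n=1$ is computed directly from Eq.~(\ref{det}). Letting $z\to j_0$ in the expansion of $zJ_0'/J_0$ gives $\sum_{n\ge2}j_0^2/(j_{0,n}^2-j_0^2)=1/2$. The result is
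\begin{equation}
R_0F_0=2+\frac{2q^2\sigma}{d\,\lambda}-\frac{2q^2(1+\sigma/d)}{\lambda+2d}+2\sum_{n\ge2}\frac{q_n^2}{\delta_n}G_n(\lambda)+\frac{R_0\lambda}{2\beta Y_0(\lambda)} .\label{F0}
\end{equation}

Now let $\gamma<\gamma_2$, that is, $\tilde qR_0<j_{1,1}$. Then $c_n>0$ for every mode except $(m,n)=(0,1)$, whose determinant is $\lambda(\lambda+2d)$. So the Dirichlet problem is uniquely solvable in $\re\lambda\ge0$, except at $m=\lambda=0$. We show that $F_m$ has a positive real part for $\re\lambda\ge0$, $\lambda\ne0$.

Each $G_n$ is analytic in this half-plane and tends to $1$ at infinity. On the imaginary axis, $\re G_n(iy)$ has the sign of
\[
y^2\big[y^2+2(d+\delta_n)(2d+\delta_n)-c_n\big].
\]
This is positive for $y\neq0$, because $c_n<(1+b^2)\delta_n^2\le2\delta_n^2$. By the minimum principle, $\re G_n>0$ for $\lambda\ne0$. Green's identity outside the disc gives $Y_m=y_1+y_2\lambda/\beta$ with positive numbers $y_1,y_2$ depending on $\lambda$. Hence $\re(\lambda/Y_m)\ge0$. This settles $m\ge1$.

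For $m=0$ we have $\sigma<\frac12(1+b^2)(j_{1,1}^2/j_0^2-1)q^2<0.97q^2$, since $b\le1/2$. The first three terms of Eq.~(\ref{F0}) thus have real part at least $2-q^2(1+\sigma/d)/d>0$.

If (ii) failed, there would be a sequence of eigenfunctions other than translations, with $\tau=0$, $\re\lambda\ge0$, and bounded $\lambda$ and $m$. It would produce a nonzero solution of Eqs.~(\ref{lim}) and (\ref{bc}). There are three cases.

If $\lambda\ne0$ or $m\ge2$, then $F_m(\lambda)\ne0$. So $a=0$, and then $w=0$.

If $m=1$ and $\lambda=0$, then $A_2=0$, and $w$ is $A_1$ times a function that depends continuously on $\lambda$. Equation (\ref{bc}) becomes $A_1F_1'(0)=0$, where
\begin{equation}
R_0F_1'(0)=2\sum_n\frac{q_n^2(2d+\delta_n)}{\delta_nc_n}+\frac{R_0^2}{2\beta}>0 .\label{drift}
\end{equation}
So $A_1=0$ and $w=0$.

If $m=\lambda=0$, then $v=J_0(\sqrt Mr)\zeta$. The condition $v(R_0)=a|s|{\bf e}$ forces $a=0$ and $\zeta\parallel{\bf e}$, because $J_0(\tilde qR_0)\neq0$. Equation (\ref{bc}) then gives $\zeta=0$.

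In every case the limit vanishes, a contradiction. This proves (ii).

Finally, let $m=1$ and $\gamma_2<\gamma<\gamma_4$, or $m=2$ and $\gamma_3<\gamma<\gamma_4$. Then $c_1<0$, while $c_n>0$ for $n\ge2$. So $G_1$ has a pole $\lambda_*>0$, and $F_m\to-\infty$ as $\lambda\uparrow\lambda_*$. For $m=2$ we have $F_2(0)=z_2/R_0>0$. For $m=1$ the expression (\ref{drift}) is still positive if $\beta$ is small enough. In both cases there are $0<\lambda_1<\lambda_2<\lambda_*$ with $F_m(\lambda_1)>0>F_m(\lambda_2)$.

For $\lambda\in[\lambda_1,\lambda_2]$, eliminate $p$ by Eq.~(\ref{p}) and test Eq.~(\ref{w}) only with functions whose first component vanishes at $R$. By Eq.~(\ref{coer}), this problem for $w$ is a compact perturbation of a coercive one. It is injective for small $\eps$ and $\mu/\eta$, since otherwise Eq.~(\ref{lim}) would have a nonzero solution with $a=0$. Hence for $a=1$ it has a unique solution, which solves Eq.~(\ref{w}) with some real $\tau(\lambda)$ that is continuous in $\lambda$. By Eq.~(\ref{bc}), $\tau$ converges to a positive multiple of $F_m$. It therefore vanishes between $\lambda_1$ and $\lambda_2$, and its zero is an eigenvalue. This proves (iii).

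We have proved that the coupling of a parametric instability to mass conservation, in the form proposed in Ref.~\cite{ta}, supports linearly stable oscillons in the plane. For $b\le b_0$ they are stable throughout $\gamma_1<\gamma<\gamma_2$ for every diffusivity $\beta$, and neither edge of this window can be moved without losing that property. Slightly above $\gamma_2$ the inequalities used for $m\ne1$ still hold. The dipole is then the only mode that can be unstable, and a test with axisymmetric perturbations would miss it.

The result has limits. It concerns linear stability; nonlinear decay, which involves the slow diffusive branch, is not treated. We have not computed $b_0$ or the required sizes of $\mu$ and $\eta/\mu$. The simulations of Ref.~\cite{ta}, at $b=2$ and $\mu\approx0.5$, lie outside our regime. The damping law linear in $\rho$ was also proposed there with thin layers in mind, so a quantitative comparison with deep layers would require a saturating law. It is tempting to see in the dipole instability the first step of the growth of oscillon chains, but that nonlinear question remains open.

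\begin{thebibliography}{99}
\bibitem{ums} P. B. Umbanhowar, F. Melo, and H. L. Swinney, Nature {\bf 382}, 793 (1996).
\bibitem{rmp} I. S. Aranson and L. S. Tsimring, Rev. Mod. Phys. {\bf 78}, 641 (2006).
\bibitem{review} J. J. Bramburger, D. J. Hill, and D. J. B. Lloyd, arXiv:2404.14987.
\bibitem{ta} L. S. Tsimring and I. S. Aranson, Phys. Rev. Lett. {\bf 79}, 213 (1997); I. S. Aranson and L. S. Tsimring, Physica A {\bf 249}, 103 (1998).
\bibitem{wcm} D. M. Winterbottom, S. M. Cox, and P. C. Matthews, SIAM J. Appl. Dyn. Syst. {\bf 7}, 63 (2008).
\bibitem{dl} J. H. P. Dawes and S. Lilley, SIAM J. Appl. Dyn. Syst. {\bf 9}, 238 (2010).
\bibitem{ms} K. McQuighan and B. Sandstede, Nonlinearity {\bf 27}, 3073 (2014).
\bibitem{baz} I. V. Barashenkov, N. V. Alexeeva, and E. V. Zemlyanaya, Phys. Rev. Lett. {\bf 89}, 104101 (2002).
\bibitem{carreno} F. Carre\~no-Navas, arXiv:2611.00346.
\bibitem{cadiot} M. Cadiot, arXiv:2505.03091.
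\bibitem{blanco} D. Blanco, arXiv:2612.26646.
\bibitem{cv} L. A. Caffarelli and J. L. V\'azquez, Trans. Amer. Math. Soc. {\bf 347}, 411 (1995).
\bibitem{mullins} W. W. Mullins and R. F. Sekerka, J. Appl. Phys. {\bf 34}, 323 (1963).
\bibitem{watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chap.~XV.
\bibitem{rayleigh} Lord Rayleigh, {\it The Theory of Sound}, 2nd ed. (Macmillan, London, 1894), Vol.~I, Chap.~IX.
\end{thebibliography}
\end{document}
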